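\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\E{\mathcal E}
\def\W{\mathcal W}
\def\I{\mathrm{I}}
\def\II{\mathrm{II}}
\def\action{\curvearrowright}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Orbit stacks, rigidity and Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we ask which actions of discrete groups on closed connected manifolds are determined by their orbit stacks. Cabrera, del Hoyo and Pujals proved that a diffeomorphism $f$ of $M$ is, up to conjugation and inversion, when $H^1(M)=0$. We show that the exact condition is that $f$ fix no nonzero class in $H^1(M)$, and that otherwise infinitely many non-conjugate dynamics share the stack. For any group of finite cohomological dimension, we prove that another action with the same stack can differ from the given one only along a normal Poincar\'e duality subgroup. As applications, we answer the question for all actions of right-angled Artin groups, and we prove rigidity, on every closed connected manifold, for all actions of non-abelian free groups, non-uniform lattices in simple Lie groups, and mapping class groups of closed surfaces of genus at least three.
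\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An action $G\action M$ of a discrete group on a manifold has an {\em orbit stack} $M//G$, the Morita class of its action groupoid. It refines the orbit space by remembering the isotropy groups and the smooth geometry transverse to the orbits. When $G=\Z$ the action is a {\em dynamics}, that is, a single diffeomorphism $f:M\to M$, and the stack is written $M//f$. An isomorphism $M//G\cong N//H$ comes with no map between $M$ and $N$ and no homomorphism between $G$ and $H$, so one may ask how many different actions share a given stack.

Cabrera, del Hoyo and Pujals \cite{chp} proved that two actions on connected manifolds have isomorphic stacks exactly when their lifts to the universal covers are isomorphic. Thus actions on simply connected manifolds are told apart by their stacks. For dynamics they weakened the topological hypothesis as follows:

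\smallskip

{\em Two dynamics on connected manifolds with vanishing $H^1$ have isomorphic orbit stacks only if they agree up to conjugation and inversion.}

\smallskip

Some hypothesis is needed. They also showed that two irrational rotations of the circle have isomorphic stacks whenever their angles are related by $GL_2(\Z)$. The reason is that the lifted action is an action of $\Z^2$ on the line, and it has many quotients which are dynamics on a circle.

The purpose of this paper is to find out what happens on an arbitrary closed connected manifold. We will see that the answer is governed mostly by the acting group. For dynamics we obtain the following necessary and sufficient condition (Corollary \ref{cor:dynamics}), in which the competing dynamics may live on any connected manifold:

\smallskip

{\em Let $M$ be closed and connected. Then $M//f$ determines $f$ up to conjugation and inversion if and only if $1$ is not an eigenvalue of $f^*$ on $H^1(M;\R)$. If it is an eigenvalue, infinitely many dynamics, no two of them topologically conjugate, have orbit stack $M//f$.}

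\smallskip

Let us now turn to general groups. An identification of the lifted actions of $G\action M$ and $H\action N$ maps $\pi_1(N)$ onto a normal subgroup $B\subset G$, and $\pi_1(M)$ onto a normal subgroup $A\subset H$. These groups measure the discrepancy between the two actions, which are isomorphic when both are trivial. For the rotations above they are infinite cyclic. Our first main result, the Duality Theorem \ref{thm:duality}, shows that they are severely restricted in general:

\smallskip

{\em If $M,N$ are closed and connected and $G$ has finite cohomological dimension over a field $k$, then $B$ is a Poincar\'e duality group over $k$.}

\smallskip

Nothing is assumed about the actions or about $H$, and $G$ need not be finitely generated. Many groups have no nontrivial normal subgroup of this kind, and for them the hypothesis on the fundamental group of $M$ disappears:

\smallskip

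{\em Let $G$ be a non-abelian free group, a non-uniform lattice in a center-free simple Lie group, the mapping class group of a closed surface of genus $g\geq3$, or $\Out(F_n)$ with $n\geq 3$. Two actions of $G$ on closed connected manifolds are isomorphic as soon as their orbit stacks are.}

\smallskip

Our second main result, the Dichotomy Theorem \ref{thm:dichotomy}, combines the two phenomena. It covers a class of groups which includes all right-angled Artin groups, and in particular $\Z^d$. It says that a stack $M//G$ comes either from exactly one action of $G$ on a closed connected manifold or from infinitely many, and that the first case occurs precisely when $G$ has trivial center or $b_1(M//G)=b_1(G)$.

Several earlier ideas enter the proofs. Two actions with the same stack give rise to a topological coupling of $A$ and $B$ in the sense of Gromov \cite{gr}. Li \cite{li} related such couplings to Morita equivalence, and proved that Poincar\'e duality passes from one group to the other when both have finite cohomological dimension. Every group has a coupling with itself; our point is that a {\em connected} coupling forces duality. The main difficulty is to show that $B$ is of type FP. We do this by verifying Brown's criterion \cite{b2}, and the step from there to duality is a variant of a theorem of Farrell \cite{fa}. Connectedness also drives the orbit equivalence rigidity of Fisher and Whyte \cite{fw}, but there a homeomorphism $M\to N$ is given from the start.

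For $G=\Z$, dynamics with a common stack are return maps to cross sections of one suspension flow, as studied by Schwartzman \cite{sc}, Tischler \cite{ti} and Fried \cite{fr}. Rigidity in the absence of invariant classes follows from that theory, or from a small change in the argument of \cite{chp}. That theory also provides many cross sections when there is an invariant class, and if $f$ has a periodic orbit the return maps are easily told apart by their periods. What we add is an arithmetic argument which separates them for every $f$, and which works for $\Z^d$ as well. To our knowledge neither main theorem has appeared before.

\smallskip

\noindent{\bf Organization.}
Section 2 recalls what we need from \cite{chp}. In section 3 we study the coupling between two actions with the same stack, and in section 4 we prove the Duality Theorem. Section 5 constructs new actions with a prescribed stack, and section 6 counts them, proving the Dichotomy Theorem. Section 7 treats concrete families of dynamics and groups, and discusses the hypotheses.

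\section{Background on orbit stacks}

We fix our conventions and translate the problem into one about normal subgroups. Stacks enter our proofs only through Theorem \ref{thm:chp}, and we refer to \cite{chp} for their definition.

\medskip

Groups are discrete and countable unless they are called Lie groups. Manifolds are smooth, Hausdorff, second countable and without boundary, and actions on them are smooth. An {\bf isomorphism} between actions $G\action M$ and $H\action N$ consists of a group isomorphism $\mu:G\to H$ and a $\mu$-equivariant diffeomorphism $M\to N$. If we only ask for a homeomorphism, we speak of a {\bf topological isomorphism}. For $G=H=\Z$ these notions amount to conjugacy up to inversion.

Let $M$ be connected, with universal cover $X$. The {\bf lifted group} $\Gamma$ of $G\action M$ consists of the pairs $(g,\phi)$ where $g\in G$ and $\phi:X\to X$ covers the action of $g$. It fits into an extension
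$$1\to\pi_1(M)\to\Gamma\to G\to 1,$$
and $\Gamma\action X$ is called the {\bf lifted action}.

\begin{theorem}[{\cite[\S 6]{chp}}]\label{thm:chp}
Two actions of discrete groups on connected manifolds have isomorphic orbit stacks if and only if their lifted actions are isomorphic.
\end{theorem}

By a {\bf presentation} of $M//G$ we mean a normal subgroup $K\subset\Gamma$ acting freely and properly on $X$. It is {\bf compact} if $X/K$ is compact, and its {\bf associated action} is $\Gamma/K\action X/K$. The original action is associated to $K=\pi_1(M)$.

\begin{lemma}\label{lemma:presentations}
Up to isomorphism, the actions on connected manifolds with orbit stack $M//G$ are exactly those associated to presentations. If the actions associated to $K$ and $K'$ are topologically isomorphic, then there are an automorphism $\psi$ of $\Gamma$ with $\psi(K)=K'$ and a $\psi$-equivariant homeomorphism of $X$.
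\end{lemma}

\begin{proof}
For any presentation $K$, the map $\gamma\mapsto(\gamma K,\ x\mapsto\gamma x)$ identifies $\Gamma$ with the lifted group of the associated action, since $K$ is the deck group of $X\to X/K$. The first claim now follows from Theorem \ref{thm:chp}. For the second, let $\mu:\Gamma/K\to\Gamma/K'$ be the given isomorphism, lift the given homeomorphism to $\varphi:X\to X$, and set $\psi(g,\phi)=(\mu(g),\varphi\phi\varphi^{-1})$.
\end{proof}

The group $\Gamma$ is the fundamental group of the stack \cite[\S 7]{chp}, and we write $b_1(M//G)=b_1(\Gamma)=\dim\Hom(\Gamma,\Q)$. Restriction to $\pi_1(M)$ gives an exact sequence
\begin{equation}\label{eq:h1}
0\to\Hom(G,\Z)\to\Hom(\Gamma,\Z)\to H^1(M;\Z)^G.
\end{equation}
The last map is onto when $G=\Z$, for then $\Gamma$ is a semi-direct product.

\section{The coupling between two presentations}

Two compact presentations of a stack have a common covering space with two commuting actions. We describe it, and use its connectedness to deform the translations of the groups involved to the identity.

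\medskip

Let $K,K'\subset\Gamma$ be compact presentations, with associated actions $G\action M$ and $H\action N$. Their {\bf coupling} $P$ and their {\bf discrepancy groups} $A,B$ are
$$P=X/(K\cap K'),\qquad A=K/(K\cap K'),\qquad B=K'/(K\cap K').$$
Since $[K,K']\subset K\cap K'$, the product $A\times B$ acts on the connected manifold $P$. Each factor acts freely and properly, with $P/A=M$ and $P/B=N$. The projections of $\Gamma$ identify $B$ with a normal subgroup of $G$ and $A$ with a normal subgroup of $H$, and $G/B\cong\Gamma/KK'\cong H/A$.

\begin{lemma}\label{lemma:trivial}
If $B$ is trivial, then $A$ is finite, it acts freely on $N$, and $G\action M$ is isomorphic to $H/A\action N/A$.
\end{lemma}

\begin{proof}
We have $K'\subset K$, so $G=H/A$ and $P=N$. The group $A$ acts freely and properly on this compact manifold, with quotient $M$.
\end{proof}

\begin{example}\label{ex:lie}
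Let $G,H$ be uniform lattices in a connected Lie group $L$. The actions $G\action L/H$ and $H\action G\backslash L$ are the quotients of the two-sided action $G\times H\action L$ by its two factors, so they have the same stack. Here $P=L$, $B=G$ and $A=H$. With $L=PSL_2(\R)$, surface groups of different genera present the same stack.
\end{example}

A {\bf model} for a group $B$ is a contractible CW complex $E$ whose cells are freely permuted by $B$, together with an exhaustion $E_1\subset E_2\subset\cdots$ by non-empty invariant subcomplexes such that each $E_r/B$ is a finite complex. The universal cover of a countable $K(B,1)$ provides one. Each $E_r$ is locally compact, and every compact subset of $E$ lies in some $E_r$.

\begin{proposition}\label{prop:homotopy}
Let $E$ be a model for the discrepancy group $B$. For every $r$ there is $r'\geq r$ such that, for all $b\in B$, the translation $b:E_r\to E_{r'}$ is properly homotopic to the inclusion.
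\end{proposition}

\begin{proof}
Let $F$ be a model for $A$. The group $A\times B$ acts on $P\times E$ and $P\times F$ by $(a,b)(x,y)=(abx,by)$ and $(a,b)(x,z)=(abx,az)$. The total space of a principal $A$-bundle over a paracompact base admits an equivariant map to $F$, unique up to equivariant homotopy, and likewise for $B$ and $E$ \cite{do}. We apply this to the bundles
$$(P\times E)/B\to(M\times E)/B,\qquad (P\times F)/A\to(N\times F)/A,$$
whose bases are paracompact, being bundles with compact fiber over CW complexes. We get continuous maps $u:P\times E\to F$ and $v:P\times F\to E$ such that
$$u(abx,by)=a\,u(x,y),\qquad v(abx,az)=b\,v(x,z).$$
The map $w(x,y)=v(x,u(x,y))$ descends to a $B$-equivariant map $M\times E\to E$. By uniqueness, there is a $B$-equivariant homotopy $\eta:M\times E\times[0,1]\to E$ from the second projection to $w$.

The actions of $A\times B$ on $P\times E_r$ and on $P\times F_s$ are proper and cocompact for all $r,s$. Given $r$, cocompactness lets us choose $s$ and then $r'\geq r$ so that
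$$u(P\times E_r)\subset F_s,\qquad v(P\times F_s)\subset E_{r'},\qquad \eta(M\times E_r\times[0,1])\subset E_{r'}.$$
A continuous equivariant map from a cocompact action to a proper action is proper, since the preimage of a compact set is covered by finitely many translates of a compact set. This applies to the restriction of $\eta$, and to the maps $(x,y)\mapsto(x,u(x,y))$ and $(x,z)\mapsto(x,v(x,z))$. Hence $u:D\times E_r\to F_s$ and $v:D\times F_s\to E_{r'}$ are proper for every compact $D\subset P$.

Fix $x_0\in P$, and write $w_0=w(x_0,-):E_r\to E_{r'}$ and $\iota:E_r\to E_{r'}$ for the inclusion. From $\eta$ we get proper homotopies $\iota\simeq w_0$ and $b\iota\simeq bw_0$. As $P$ is connected, there is a path $x_t$ from $x_0$ to $bx_0$. Then
$$(y,t)\mapsto v(x_t,u(x_0,y))$$
is a proper homotopy from $w_0$ to $bw_0$ within $E_{r'}$.
\end{proof}

What matters in the proposition is that $r'$ does not depend on $b$.

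\section{Poincar\'e duality of the discrepancy}

In this section we prove our first main theorem. We show that Proposition \ref{prop:homotopy} forces homological finiteness, and then duality. The rigidity of actions follows as a corollary.

\medskip

Let $k$ be a field, and write $\cd_k$ for cohomological dimension over $k$. A group $B$ is of {\bf type FP} over $k$ if the trivial module $k$ has a finite resolution by finitely generated projective $kB$-modules. It is a {\bf Poincar\'e duality group} over $k$ if, moreover, the right $B$-module $\bigoplus_iH^i(B;kB)$ is one-dimensional and trivial. Thus orientability is part of our definition. Fundamental groups of closed orientable aspherical manifolds are examples, and so are finite groups when $k=\Q$. In this section chains and homology have coefficients in $k$.

A sequence of linear maps $V_1\to V_2\to\cdots$ is {\bf negligible} if for each $r$ some composite $V_r\to V_s$ is zero. Negligible sequences are closed under subobjects, quotients and extensions. We can therefore work in the quotient abelian category, where they become zero, and we write $\approx$ for isomorphism there. If a sequence is not negligible, then $V_r\to V_s$ is nonzero for all large $r$ and all $s\geq r$. Consequently, {\em the termwise tensor product of two non-negligible sequences is not negligible}.

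\begin{proposition}\label{prop:acyclic}
Let $E$ be a model for a group $B$ with $\cd_kB<\infty$, and suppose that it satisfies the conclusion of Proposition \ref{prop:homotopy}. Then the sequence $(\tilde H_i(E_r))_r$ is negligible for every $i$.
\end{proposition}

\begin{proof}
After discarding terms we may take $r'=r+1$. Put $n=\cd_kB$, $Y=E/B$ and $Y_r=E_r/B$, and consider the sequences $T_p$ and $L_q$ with terms
$$T_{p,r}=H_p(Y,Y_r),\qquad L_{q,r}=H_q(E,E_r)\cong\tilde H_{q-1}(E_r).$$
We have $L_0=0$, and we must show that $L_q\approx0$ for all $q$. We begin with three observations.

(a) {\em The map from the constant sequence $H_p(Y)$ to $T_p$ has negligible cokernel.} Indeed, the cokernel is $\ker(H_{p-1}(Y_r)\to H_{p-1}(Y))$, a sequence of finite-dimensional spaces with zero direct limit. In particular $T_p\approx0$ for $p>n$.

(b) {\em $L_q\approx0$ for $q>n+1$.} The complex $C_*(E)$ is homotopy equivalent over $kB$ to a projective resolution of length $n$. So for $i>n$ there is a $kB$-linear map $\eta:C_i(E)\to C_{i+1}(E)$ with $z=\partial\eta z$ for every cycle $z$. Since $C_i(E_r)$ is finitely generated, $\eta$ maps it into some $C_{i+1}(E_s)$.

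(c) {\em The map $L_{q,r}\to L_{q,r+1}$ takes values in the invariants $L_{q,r+1}^B$.} This is immediate from the hypothesis.

Now consider the morphism of double complexes of coinvariants
$$\big(C_*(E)\otimes C_*(E,E_r)\big)_B\longrightarrow\big(C_*(E,E_r)\otimes C_*(E,E_r)\big)_B.$$
All the factors are complexes of free modules. Taking homology first in the second factor, we get a morphism $\I\to\II$ of first quadrant spectral sequences, natural in $r$, with
$$\I^2_{p,q}=H_p(Y;L_{q,r}),\qquad \II^2_{p,q}=H_p(Y,Y_r;L_{q,r}).$$
The differentials go from $(p,q)$ to $(p-j,q+j-1)$, and $\I$ converges to $T_{p+q,r}$ because $E$ is contractible. From now on we view $\I$ and $\II$ in the quotient category. By (c) we have interleaving maps $L^B_{q,r}\to L_{q,r}\to L^B_{q,r+1}$, so the coefficients can be replaced by the trivial modules $L_{q,r}^B$. This gives
$$\I^2_{p,q}\approx H_p(Y)\otimes L_q,\qquad \II^2_{p,q}\approx T_p\otimes L_q,$$
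and by (a) the map $\I^2_{p,q}\to\II^2_{p,q}$ is an epimorphism.

Suppose that some $L_q$ is not negligible. If $q_0$ is the least such index, then $T_{q_0}\approx\I^2_{0,q_0}\approx L_{q_0}$, so some $T_p$ is not negligible either. By (a) and (b) we can choose $p$ maximal with $T_p\not\approx0$, and $q\geq1$ maximal with $L_q\not\approx0$.

In both spectral sequences the differentials leaving the position $(p,q)$ vanish, by the maximality of $q$. We thus have a commutative square
$$\begin{array}{ccc}
\I^2_{p,q}&\longrightarrow&\II^2_{p,q}\\
\downarrow&&\downarrow\\
\I^\infty_{p,q}&\longrightarrow&\II^\infty_{p,q}.
\end{array}$$
In $\II$ the differentials arriving at $(p,q)$ vanish too, by the maximality of $p$, so the right arrow is an isomorphism. On the other hand $\I^\infty_{p,q}$ is a subquotient of $T_{p+q}$, which is negligible because $p+q>p$. Hence the top arrow is zero. As it is an epimorphism, $T_p\otimes L_q\approx0$. This is impossible, since neither factor is negligible.
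\end{proof}

\begin{theorem}[Duality Theorem]\label{thm:duality}
Let $G\action M$ and $H\action N$ be actions on closed connected manifolds with $M//G\cong N//H$. Let $B\subset G$ and $A\subset H$ be the discrepancy groups given by any isomorphism of the lifted actions. If $\cd_kG<\infty$, then $B$ is a Poincar\'e duality group over $k$.
\end{theorem}

\begin{proof}
We have $\cd_kB\leq\cd_kG<\infty$. Let $E$ be a model for $B$, indexed so that Proposition \ref{prop:homotopy} holds with $r'=r+1$.

We first show that $B$ is of type FP, as in Brown's criterion \cite{b2}. Let $R$ be a projective resolution of $k$ over $kB$ of finite length. We build an augmentation preserving chain map $\rho:R\to C_*(E_s)$, for some $s$, one degree at a time. If $\rho$ is defined in degrees below $i$ with values in $C_*(E_r)$, then $\rho\partial$ maps $R_i$ to reduced cycles of $E_r$. By Proposition \ref{prop:acyclic} these all bound in some $E_t$, and projectivity gives $\rho:R_i\to C_i(E_t)$. The process ends after finitely many steps.

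The composite $R\to C_*(E_s)\to C_*(E)$ is a homotopy equivalence. Hence the restriction
$$H^*(B;V)\to H^*\big(\Hom_{kB}(C_*(E_s),V)\big)$$
is split injective, naturally in the module $V$. The right side commutes with direct limits, and so does the left. Together with $\cd_kB<\infty$, this implies that $B$ is of type FP \cite[VIII.4.8, VIII.6.1]{b1}.

Next we show that $B$ acts trivially on $D^i=H^i(B;kB)$. For $V=kB$, the right side above is equivariantly isomorphic to the compactly supported cohomology $H^*_c(E_s)$ \cite[\S VIII.7]{b1}. So the composite of equivariant maps
$$D^i\to H^i_c(E_{s+1})\to H^i_c(E_s)$$
is injective. By Proposition \ref{prop:homotopy}, the image of the second map consists of invariant classes, and the claim follows.

The last step is a form of Farrell's theorem \cite{fa}, which we prove directly. Take now $R$ to be a finite resolution by finitely generated projectives. Its dual $R^*=\Hom_{kB}(R,kB)$ is a finite complex of projective right modules with cohomology $D^*$, and the dual of $R^*$ is $R$. We get a universal coefficient spectral sequence
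$$\Ext^j_{kB}(D^i,kB)\Longrightarrow H_{i-j}(R),$$
with differentials from $(j,i)$ to $(j+t,i+t-1)$ for $t\geq2$. Since $D^i$ is a trivial module, the term at $(j,i)$ is isomorphic to $\Hom_k(D^i,D^j)$. The abutment is $k$, in degree zero, so some $D^i$ is nonzero. Let $i_0$ and $i_1$ be the least and greatest such indices. The nonzero term $\Hom_k(D^{i_0},D^{i_1})$ neither receives nor supports a differential. Therefore $i_0=i_1$ and $\Hom_k(D^{i_0},D^{i_0})\cong k$, which means that $D^{i_0}$ is one-dimensional.
\end{proof}

We call a group $G$ {\bf duality-free} if $\cd_\Q G<\infty$ and no nontrivial normal subgroup of $G$ is a Poincar\'e duality group over $\Q$. Such a group has trivial center and no nontrivial finite normal subgroup. Examples are given in section \ref{sec:examples}.

\begin{corollary}\label{cor:rigidity}
Let $G\action M$ and $H\action N$ be actions on closed connected manifolds, with $G$ duality-free. Then $M//G\cong N//H$ if and only if $G\action M$ is isomorphic to $H/A\action N/A$ for some finite normal subgroup $A\subset H$ acting freely on $N$. If $H$ has no nontrivial finite normal subgroup, for instance if $H=G$, then the stacks are isomorphic if and only if the actions are.
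\end{corollary}

\begin{proof}
If the stacks are isomorphic, then $B$ is trivial by the theorem, and Lemma \ref{lemma:trivial} applies. Conversely, $H\action N$ and $H/A\action N/A$ have the same lifted action.
\end{proof}

\section{Tilting a presentation}\label{sec:tilting}

We now produce new presentations of a stack when the group has a free abelian factor. The construction is a version for several variables of the perturbation of cross sections to a flow \cite{sc,ti,fr}.

\medskip

Throughout this section $G=\Z^d\times Q$ acts on a closed connected manifold $M$, where $d\geq1$ and $Q$ is finitely generated with trivial center. The lifted group $\Gamma$ is then finitely generated. Write $(c,\pi):\Gamma\to\Z^d\times Q$ for the projection, $K$ for its kernel, and $h:\Gamma\to\hat\Lambda$ for the abelianization modulo torsion. We set
$$\Gamma_0=\ker\pi,\qquad \Lambda=h(\Gamma_0),\qquad V=\Lambda\otimes\R,$$
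and we fix a Euclidean norm on $V$. There is a unique linear map $\ell_0:V\to\R^d$ with $\ell_0h=c$ on $\Gamma_0$, and $\ell_0(\Lambda)=\Z^d$. Since $\hat\Lambda/\Lambda$ has rank $b_1(Q)$, the space $W_0=\ker\ell_0$ has dimension
$$e=b_1(M//G)-b_1(G).$$
A subspace $W\subset V$ is {\bf rational} if it is spanned by $W\cap\Lambda$. It then defines a normal subgroup of $\Gamma$,
$$K_W=\{\gamma\in\Gamma_0: h(\gamma)\in W\},$$
and $K_{W_0}=K$.

The {\bf cone of directions} $S\subset V$ is the set of limits of sequences $t_ih(\gamma_i)$, where $t_i\to0^+$, $\gamma_i\in\Gamma_0$, and $\gamma_iD\cap D\neq\emptyset$ for some compact $D\subset X$ independent of $i$. It is the analogue of Fried's cone of homology directions \cite{fr}.

We study $S$ by means of a cocycle. Choose a continuous compactly supported function $\chi$ on $X$ with $\sum_{\kappa\in K}\chi(\kappa^{-1}x)=1$, and define $\theta:X\to W_0$ by $\theta(x)=\sum_{\kappa\in K}\chi(\kappa^{-1}x)h(\kappa)$. Then $\theta(\kappa x)=\theta(x)+h(\kappa)$ for $\kappa\in K$. Since $h$ is invariant under conjugation, the formula
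\begin{equation}\label{eq:alpha}
\alpha(c(\gamma),[x])=h(\gamma)+\theta(x)-\theta(\gamma x),\qquad\gamma\in\Gamma_0,\ x\in X,
\end{equation}
gives a well-defined continuous map $\alpha:\Z^d\times M\to V$. For some $C>0$ it satisfies
\begin{equation}\label{eq:cocycle}
\begin{gathered}
\alpha(n+n',y)=\alpha(n,n'y)+\alpha(n',y),\\
\ell_0\alpha(n,y)=n,\qquad |\alpha(n,y)|\leq C|n|.
\end{gathered}
\end{equation}
The inequality follows from the first identity and the compactness of $M$.

\begin{lemma}\label{lemma:cone}
The cone $S$ is closed, it contains a linear subspace of dimension $d$, and $|v|\leq C|\ell_0v|$ for all $v\in S$.
\end{lemma}

\begin{proof}
The map $\theta$ is bounded on compact sets. Moreover, if $D$ is compact and $KD=X$, then every point of $\Z^d\times M$ has the form $(c(\gamma),[x])$ with $x,\gamma x\in D$. By \eqref{eq:alpha}, $S$ is therefore the set of limits of sequences $t_i\alpha(n_i,y_i)$ with $t_i\to0^+$. This set is closed, and the inequality follows from \eqref{eq:cocycle}.

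Fix $y\in M$ and define $\Phi_j:\R^d\to V$ by $\Phi_j(t)=\alpha(\lfloor jt\rfloor,y)/j$, with the integer part taken in each coordinate. Writing $n=\lfloor jt\rfloor$ and $n'=\lfloor jt'\rfloor$, we have
$$\Phi_j(t)-\Phi_j(t')=\alpha(n-n',n'y)/j,$$
which has norm at most $C(|t-t'|+\sqrt d/j)$. Also $\Phi_j(0)=0$. A diagonal argument gives a subsequence converging pointwise to a Lipschitz map $\Phi$, with $\ell_0\Phi(t)=t$ and $\Phi(t)-\Phi(t')\in S$ for all $t,t'$. By Rademacher's theorem $\Phi$ is differentiable at some point. The derivative there is a right inverse of $\ell_0$, and its image lies in the closed cone $S$.
\end{proof}

Let $U\subset\Gr_e(V)$ be the set of kernels of the surjective linear maps $\ell:V\to\R^d$ with $\|\ell-\ell_0\|<1/(2C)$. It is an open neighborhood of $W_0$ in the Grassmannian.

\begin{proposition}\label{prop:tilt}
Every $W\in U$ satisfies $W\cap S=0$. If $W\in U$ is rational, then $K_W$ is a compact presentation of $M//G$.
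\end{proposition}

\begin{proof}
Write $W=\ker\ell$ as above. If $v\in W\cap S$ then $|v|\leq C|(\ell_0-\ell)v|\leq|v|/2$, so $v=0$.

Let $D\subset X$ be any compact set with $KD=X$, and put $C_D=2\max_D|\ell\theta|$. By \eqref{eq:alpha} and \eqref{eq:cocycle}, every $\gamma\in\Gamma_0$ with $\gamma D\cap D\neq\emptyset$ satisfies
\begin{equation}\label{eq:estimate}
|\ell h(\gamma)-c(\gamma)|\leq\tfrac12|c(\gamma)|+C_D.
\end{equation}
If moreover $\gamma\in K_W$, then $|c(\gamma)|\leq2C_D$. Such elements lie in finitely many cosets of $K$, and each coset contains finitely many of them because $K$ acts properly. As $D$ can be arbitrarily large, $K_W$ acts properly. An element of $K_W$ with a fixed point then has finite order, so it is killed by $c$, lies in $K$, and is trivial. Thus $K_W$ acts freely.

It remains to prove cocompactness. Since $W$ is rational, $\ell(\Lambda)$ is discrete. Given $x\in X$, we can therefore choose, among the $\gamma\in\Gamma_0$ with $\gamma x\in D$, one for which $z=\ell h(\gamma)$ has least norm. Pick $n\in\Z^d$ with $|z+n|\leq\sqrt d$, and then $\gamma'\in\Gamma_0$ with $c(\gamma')=n$ and $\gamma'\gamma x\in D$. Minimality and \eqref{eq:estimate} give
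$$|z|\leq|z+\ell h(\gamma')|\leq\sqrt d+\tfrac12\big(|z|+\sqrt d\big)+C_D.$$
Hence $z$ belongs to a finite set independent of $x$, and $\gamma$ to one of finitely many cosets $\gamma_jK_W$. The compact set $\bigcup_j\gamma_j^{-1}D$ thus meets every $K_W$-orbit.
\end{proof}

A congruence condition ensures that the new acting group is again $G$. We write $SL(\Lambda)[n]$ for the kernel of $SL(\Lambda)\to SL(\Lambda/n\Lambda)$.

\begin{lemma}\label{lemma:congruence}
There is $m\geq1$ such that, for every $W\in SL(\Lambda)[m]\cdot W_0$, the group $\Gamma/K_W$ is isomorphic to $G$ and has center $\Gamma_0/K_W$.
\end{lemma}

\begin{proof}
The group $\Lambda$ has finite index $m$ in a direct summand of $\hat\Lambda$, so every homomorphism $\Lambda\to m\Z^d$ extends to a homomorphism $\hat\Lambda\to\Z^d$. Let $W=\sigma W_0$ with $\sigma\in SL(\Lambda)[m]$. The epimorphism $\ell_0\sigma^{-1}:\Lambda\to\Z^d$ is congruent modulo $m$ to $\ell_0$, which extends to $\hat\Lambda$. So it has an extension $\hat\ell:\hat\Lambda\to\Z^d$. Then $(\hat\ell h,\pi):\Gamma\to G$ is onto with kernel $K_W$, and the preimage of the center $\Z^d$ is $\Gamma_0$.
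\end{proof}

\section{Counting the actions with a given stack}

Different subspaces $W$ may give isomorphic actions, because the stack can have many automorphisms. Here we show that there are never enough of them to leave only finitely many classes, and we deduce our second main theorem.

\medskip

The following lemma involves no dynamics. The second case of its proof adapts the principle that automorphism groups of bounded domains in flag manifolds act properly (cf. \cite{zi}).

\begin{lemma}\label{lemma:orbits}
Let $\Lambda$ be free abelian of rank $d+e$ with $d,e\geq1$, let $V=\Lambda\otimes\R$, and let $\Delta\subset GL(\Lambda)$ be a subgroup. Let $\E\subset\Gr_d(V)$ be non-empty, closed and $\Delta$-invariant, and let $U\subset\Gr_e(V)$ be a non-empty open set whose elements are transverse to all those of $\E$. Then, for every rational $W_0\in\Gr_e(V)$ and every $m\geq1$, the set
$$\W=U\cap\big(SL(\Lambda)[m]\cdot W_0\big)$$
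meets infinitely many $\Delta$-orbits.
\end{lemma}

\begin{proof}
We first recall why the $SL(\Lambda)[n]$-orbit of a rational $e$-plane is dense, for any $n$. Let $W_1,W_2$ be rational $e$-planes with $\dim W_1\cap W_2=e-1$. Choose $v\in\Lambda\cap W_2$ outside $W_1$, and an integral functional $\lambda$ vanishing on $W_2$ but not on $W_1$. The maps $\tau_j(x)=x+jn\lambda(x)v$ lie in $SL(\Lambda)[n]$, and $\tau_jW_1\to W_2$. So a closed invariant set containing $W_1$ contains $W_2$. Any two rational planes are joined by finitely many such steps, and rational planes are dense.

\smallskip

{\em Case 1: some nonzero alternating $d$-form $\omega$ vanishes on every member of $\E$.} Let $v_1,\dots,v_d$ be a basis of one member, so that
$$\omega(\delta v_1,\dots,\delta v_d)=0\qquad\text{for all }\delta\in\Delta.$$
We use coordinates given by a basis of $\Lambda$, and rescale so that some coefficient of $\omega$ and some maximal minor of $(v_1,\dots,v_d)$ are equal to $1$. The coordinates of $\omega$ and of the $v_i$ generate a finitely generated subring of $\R$. By the Nullstellensatz this ring maps to a number field, in which infinitely many primes split completely. So it admits a homomorphism to $\mathbb F_p$ for infinitely many primes $p$.

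For such a prime we obtain a nonzero $d$-form on $\Lambda/p\Lambda$ which vanishes on the whole $\Delta$-orbit of some $d$-plane. Hence $\Delta$ is not transitive on $\Gr_d(\Lambda/p\Lambda)$. A matrix is conjugate to its transpose, so it has as many invariant subspaces of dimension $d$ as of codimension $d$. By the orbit counting formula, $\Delta$ is not transitive on $\Gr_e(\Lambda/p\Lambda)$ either.

A rational $e$-plane $W$ has a reduction in $\Gr_e(\Lambda/p\Lambda)$, the image of $W\cap\Lambda$, and reduction is $GL(\Lambda)$-equivariant. Take distinct primes $p_1,\dots,p_t$ as above, not dividing $m$, and put $n=mp_1\cdots p_t$. Since $SL(\Lambda)\to SL(\Lambda/n\Lambda)$ is onto, we can find $\sigma\in SL(\Lambda)[m]$ such that $\sigma W_0$ has any prescribed reductions modulo $p_1,\dots,p_t$. By density, an element of $SL(\Lambda)[n]$ moves $\sigma W_0$ into $U$, and it does not change these reductions. Thus $\W$ meets at least $2^t$ orbits, and $t$ is arbitrary.

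\smallskip

{\em Case 2: there is no such form.} Identify $\bigwedge^{d+e}V$ with $\R$. Let $\Xi$ be the set of functionals on $\bigwedge^eV$ of the form $w\mapsto w\wedge v_1\wedge\dots\wedge v_d$, where the $v_i$ lie in a common member of $\E$. It is a closed cone, stable under $\xi\mapsto\xi\circ\hat\delta$, where $\hat\delta=\bigwedge^e\delta$ and $\delta\in\Delta$. By assumption it spans the dual of $\bigwedge^eV$.

Let $D\subset U$ be compact with non-empty interior. By transversality and compactness there is $\epsilon>0$ such that $|\xi(w)|\geq\epsilon|\xi||w|$ whenever $\xi\in\Xi$, $W\in D$ and $w\in\bigwedge^eW$. Suppose that $W$ and $\delta W$ both lie in $D$, and let $w\in\bigwedge^eW$ be a unit vector. For $\xi\in\Xi$ we have
$$\epsilon\,|\xi\circ\hat\delta|\leq|\xi(\hat\delta w)|\leq|\xi|\,|\hat\delta w|.$$
Letting $\xi$ run over a basis contained in $\Xi$, we get $\|\hat\delta\|\leq C'|\hat\delta w|$, with $C'$ independent of $\delta$ and $W$. The same estimate for $\delta^{-1}$ and $\delta W$ reads $\|\hat\delta^{-1}\|\leq C'/|\hat\delta w|$. So $\|\hat\delta\|\,\|\hat\delta^{-1}\|\leq (C')^2$. Both are nonzero integer matrices, and this leaves finitely many possibilities for $\hat\delta$. Hence each $\Delta$-orbit meets $D$ in a finite set, whereas $\W\cap D$ is infinite by density.
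\end{proof}

For the rigid half of the dichotomy we need to locate the discrepancy groups.

\begin{lemma}\label{lemma:product}
Let $Q$ be duality-free, and let $B\subset\Z^d\times Q$ be a normal subgroup which is a Poincar\'e duality group over $\Q$. Then $B\subset\Z^d$.
\end{lemma}

\begin{proof}
The group $Z=B\cap\Z^d$ is central and free abelian, say of rank $j$, and $\bar B=B/Z$ is a normal subgroup of $Q$. So $\cd_\Q\bar B<\infty$. The quotient of a group of type $\mathrm{FP}_\infty$ by a normal subgroup of type $\mathrm{FP}_\infty$ is again of that type \cite[Prop. 2.7]{bi}, hence $\bar B$ is of type FP over $\Q$. The Koszul complex shows that $H^*(Z;\Q B)$ is the bimodule $\Q\bar B$, concentrated in degree $j$. The Hochschild--Serre spectral sequence then gives isomorphisms of right modules $H^i(\bar B;\Q\bar B)\cong H^{i+j}(B;\Q B)$. Thus $\bar B$ is a Poincar\'e duality group, and must be trivial.
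\end{proof}

\begin{theorem}[Dichotomy Theorem]\label{thm:dichotomy}
Let $G=\Z^d\times Q$, where $Q$ is finitely generated and duality-free, possibly trivial. Let $G$ act on a closed connected manifold $M$.
\begin{enumerate}[(i)]
\item If $d=0$ or $b_1(M//G)=b_1(G)$, then every action of $G$ on a closed connected manifold with orbit stack $M//G$ is isomorphic to $G\action M$.
\item Otherwise there are infinitely many such actions, no two of which are topologically isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $K$ and $K'$ be the presentations given by the two actions. By the Duality Theorem \ref{thm:duality}, applied in both directions, and by Lemma \ref{lemma:product}, both discrepancy groups lie in $\Z^d$. If $d=0$ they are trivial. If $b_1(\Gamma)=b_1(G)$, then both epimorphisms $\Gamma\to G$ induce isomorphisms on $\Hom(-,\Q)$, so every homomorphism $\Gamma\to\Z^d$ vanishes on $K$ and on $K'$. The discrepancy groups are then trivial as well. In both cases $K=K'$.

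(ii) We use the notation of section \ref{sec:tilting}, where now $d,e\geq1$. Let $\Delta$ be the stabilizer of $S$ in $GL(\Lambda)$, let $\E$ be the set of $d$-planes contained in $S$, and take $m$ from Lemma \ref{lemma:congruence}. The hypotheses of Lemma \ref{lemma:orbits} hold by Lemma \ref{lemma:cone} and Proposition \ref{prop:tilt}. For each $W\in\W$, the action $\Gamma/K_W\action X/K_W$ is an action of $G$ on a closed connected manifold with orbit stack $M//G$.

Suppose that $W,W'\in\W$ give topologically isomorphic actions. Lemma \ref{lemma:presentations} provides an automorphism $\psi$ of $\Gamma$ with $\psi(K_W)=K_{W'}$ and a $\psi$-equivariant homeomorphism $\varphi$ of $X$. Since $\Gamma_0$ is the preimage of the center of both quotients, $\psi$ preserves it. So $\psi$ induces an element $\delta\in GL(\Lambda)$, and $\delta W=W'$. The condition $\gamma D\cap D\neq\emptyset$ is equivalent to $\psi(\gamma)\varphi(D)\cap\varphi(D)\neq\emptyset$, hence $\delta S=S$. Thus $W$ and $W'$ lie in the same $\Delta$-orbit, and Lemma \ref{lemma:orbits} completes the proof.
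\end{proof}

The case $G=\Z$ gives the statement about dynamics from the introduction.

\begin{corollary}\label{cor:dynamics}
For a diffeomorphism $f$ of a closed connected manifold $M$, the following are equivalent:
\begin{enumerate}[(a)]
\item $f^*$ fixes no nonzero class in $H^1(M;\Z)$;
\item every dynamics on a connected manifold with orbit stack $M//f$ is smoothly conjugate to $f$ or to $f^{-1}$;
\item the dynamics on closed connected manifolds with orbit stack $M//f$ fall into finitely many topological conjugacy classes.
\end{enumerate}
The implication from (a) to (b) does not require $M$ to be compact.
\end{corollary}

\begin{proof}
Under (a), the sequence \eqref{eq:h1} shows that all epimorphisms $\Gamma\to\Z$ have the same kernel, and Lemma \ref{lemma:presentations} gives (b). Clearly (b) implies (c). If (a) fails, then $b_1(M//f)>1$ because the last map of \eqref{eq:h1} is onto, so (c) fails by Theorem \ref{thm:dichotomy}.
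\end{proof}

\section{Applications and examples}\label{sec:examples}

We finish by working out the theorems for some familiar dynamics and groups, and by testing their hypotheses. In this section dimension, type FP and duality are taken over $\Q$.

\subsection*{Circles and tori}

By Corollary \ref{cor:dynamics}, a diffeomorphism of the circle is determined by its stack if and only if it reverses the orientation. So the failure of rigidity found in \cite{chp} for rotations extends to every orientation preserving diffeomorphism.

A diffeomorphism of $T^n$ is determined by its stack if and only if its action on $H^1(T^n;\R)$ does not have the eigenvalue $1$. In \cite{chp} the stack is used to distinguish hyperbolic automorphisms from each other. We now see that it distinguishes every diffeomorphism homotopic to one of them from all other dynamics on connected manifolds, up to conjugation and inversion.

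\subsection*{Free groups and right-angled Artin groups}

A free group of rank at least two, finite or not, is duality-free. Indeed, its nontrivial normal subgroups are non-abelian free groups, and these do not satisfy Poincar\'e duality. Corollary \ref{cor:rigidity} therefore says that, for $n\geq2$, any $n$ diffeomorphisms of a closed connected manifold are determined by the stack of the resulting $F_n$-action, up to simultaneous conjugation and automorphisms of $F_n$. For other groups we use the following criterion.

\begin{lemma}\label{lemma:criterion}
Let $J\subset G$ be groups of type FP with the same cohomological dimension $n$. If $B$ is a normal Poincar\'e duality subgroup of $G$, then $B\cap J$ has finite index in $B$.
\end{lemma}

\begin{proof}
The right $G$-module $H^*(B;\Q G)\cong H^*(B;\Q B)\otimes_{\Q B}\Q G$ is concentrated in one degree, and $B$ acts trivially on it, being normal. By the Hochschild--Serre spectral sequence, $B$ acts trivially on $D_G=H^n(G;\Q G)$.

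Dualizing a finitely generated projective resolution of length $n$ gives $H_n(G;T)\cong\Hom_G(D_G,T)$ for every right module $T$. The same holds for $J$ and $D_J=H^n(J;\Q J)\neq0$. For $T=D_J\otimes_{\Q J}\Q G$, Shapiro's lemma yields
$$\Hom_G(D_G,T)\cong H_n(J;D_J)\cong\Hom_J(D_J,D_J)\neq0.$$
Thus $T$ has a nonzero vector fixed by $B$. Its support is a finite non-empty $B$-invariant subset of $J\backslash G$. So some conjugate of $J$ meets $B$ in a subgroup of finite index in $B$, and by normality so does $J$.
\end{proof}

The right-angled Artin group of a finite graph has a generator for each vertex and a commutation relation for each edge.

\begin{proposition}
An action of a right-angled Artin group $G$ on a closed connected manifold $M$ is determined by its stack, among the actions of $G$ on such manifolds, if and only if $G$ has trivial center or $b_1(M//G)=b_1(G)$.
\end{proposition}

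\begin{proof}
Splitting off the vertices adjacent to all others, we write $G=\Z^d\times Q$ with $Q$ a right-angled Artin group with trivial center. By Theorem \ref{thm:dichotomy} it suffices to see that $Q$ is duality-free. The Salvetti complex is a finite classifying space for $Q$, whose dimension $n$ is the size of a largest clique, so $Q$ contains $\Z^n$. By Lemma \ref{lemma:criterion}, a normal Poincar\'e duality subgroup $B\subset Q$ is virtually abelian. Two elements of $Q$ either commute or generate a free group of rank two \cite{ba}. If $b\in B$ did not commute with some $g\in Q$, then $b$ and $gbg^{-1}$ would generate a non-abelian free subgroup of $B$. So $B$ is central, hence trivial.
\end{proof}

\subsection*{Lattices in simple Lie groups}

For lattices, the obstruction given by the Duality Theorem is exactly the right one.

\begin{proposition}
Let $G$ be a lattice in a connected non-compact simple Lie group $L$ with trivial center. The conclusion of Corollary \ref{cor:rigidity} holds for all actions of $G$ on closed connected manifolds if and only if $G$ is non-uniform. In particular it holds for $PSL_n(\Z)$, $n\geq2$.
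\end{proposition}

\begin{proof}
Suppose that $G$ is non-uniform. We show that it is duality-free. If $L$ has rank at least two, then $G$ is arithmetic and its nontrivial normal subgroups $B$ have finite index \cite{ma}. By Borel and Serre \cite{bs}, $\cd_\Q G$ is finite and $H^*(B;\Q B)$ is infinite-dimensional. If $L$ has rank one, a finite index subgroup of $G$ is the fundamental group of a compact aspherical $(n+1)$-manifold with non-empty boundary, and a cusp subgroup is virtually nilpotent of dimension $n$. By Lemma \ref{lemma:criterion} a normal Poincar\'e duality subgroup is virtually nilpotent, and by the Borel density theorem it is trivial.

If $G$ is uniform, let $H$ be a proper torsion-free subgroup of finite index. Its covolume is larger, so it is not isomorphic to $G$, by Mostow rigidity or, for $PSL_2(\R)$, by the Gauss--Bonnet formula. Example \ref{ex:lie} then gives non-isomorphic actions with the same stack.
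\end{proof}

\subsection*{Mapping class groups and outer automorphism groups}

These groups have many normal subgroups of infinite index, but Lemma \ref{lemma:criterion} still applies.

\begin{proposition}
The group $\Out(F_n)$ for $n\geq3$, and the mapping class group of a closed orientable surface of genus $g\geq3$, are duality-free.
\end{proposition}

\begin{proof}
These groups have no nontrivial amenable normal subgroup \cite{bh}, so it is enough to show that a normal Poincar\'e duality subgroup $B$ is amenable. The group $\Out(F_n)$ is of type FP and dimension $2n-3$, and it contains $\Z^{2n-3}$ \cite{cv}. Hence $B$ is virtually abelian.

By Harer \cite{ha}, the mapping class group is of type FP and dimension $4g-5$, while that of a surface of genus $g-1$ with two punctures is of type FP and dimension $4g-6$. The stabilizer of a non-separating curve is, up to finite index, an extension of the latter group with kernel $\Z$, so it has type FP and dimension $4g-5$. Applying Lemma \ref{lemma:criterion} to finitely many non-separating curves which fill the surface, we find a finite index subgroup of $B$ fixing all their isotopy classes. Such a subgroup is finite, and so is $B$.
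\end{proof}

\subsection*{The role of the hypotheses}

Compactness cannot be dropped. In Corollary \ref{cor:rigidity}, the lifted action is a non-compact counterexample whenever $\pi_1(M)$ is infinite. For Corollary \ref{cor:dynamics}, consider the unit translation of $\R\times S^1$, which fixes a nonzero class in $H^1$. Its lifted action is $\Z^2\action\R^2$, and the automorphisms of this action permute the epimorphisms $\Z^2\to\Z$ transitively, so (b) holds although (a) fails.

Connectedness is needed too. The group $F_3$ has index two in $F_2$, and any action of $F_3$ on $M$ has the same stack as the induced action of $F_2$ on two copies of $M$.

We do not know whether finite cohomological dimension is needed in the Duality Theorem when $k=\Q$. The underlying question is whether two groups with commuting free, proper and cocompact actions on a connected manifold must have finite rational cohomological dimension. A positive answer would extend the theorem, over $\Q$, to all discrete groups.

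\begin{thebibliography}{99}

\bibitem{ba} A. Baudisch, {\em Subgroups of semifree groups}, Acta Math. Acad. Sci. Hungar. 38 (1981), 19--28.

\bibitem{bi} R. Bieri, {\em Homological dimension of discrete groups}, 2nd ed., Queen Mary College Mathematical Notes, 1981.

\bibitem{bs} A. Borel, J.-P. Serre, {\em Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973), 436--491.

\bibitem{bh} M. Bridson, P. de la Harpe, {\em Mapping class groups and outer automorphism groups of free groups are $C^*$-simple}, J. Funct. Anal. 212 (2004), 195--205.

\bibitem{b1} K. S. Brown, {\em Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{b2} K. S. Brown, {\em Finiteness properties of groups}, J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem{chp} A. Cabrera, M. del Hoyo, E. Pujals, {\em Discrete dynamics and differentiable stacks}, Rev. Mat. Iberoam. 36 (2020), 2121--2146; arXiv:1804.00220.

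\bibitem{cv} M. Culler, K. Vogtmann, {\em Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986), 91--119.

\bibitem{do} A. Dold, {\em Partitions of unity in the theory of fibrations}, Ann. of Math. 78 (1963), 223--255.

\bibitem{fa} F. T. Farrell, {\em Poincar\'e duality and groups of type (FP)}, Comment. Math. Helv. 50 (1975), 187--195.

\bibitem{fw} D. Fisher, K. Whyte, {\em When is a group action determined by its orbit structure?}, Geom. Funct. Anal. 13 (2003), 1189--1200.

\bibitem{fr} D. Fried, {\em The geometry of cross sections to flows}, Topology 21 (1982), 353--371.

\bibitem{gr} M. Gromov, {\em Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993.

\bibitem{ha} J. Harer, {\em The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. 84 (1986), 157--176.

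\bibitem{li} X. Li, {\em Dynamic characterizations of quasi-isometry and applications to cohomology}, Algebr. Geom. Topol. 18 (2018), 3477--3535.

\bibitem{ma} G. A. Margulis, {\em Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{sc} S. Schwartzman, {\em Asymptotic cycles}, Ann. of Math. 66 (1957), 270--284.

\bibitem{ti} D. Tischler, {\em On fibering certain foliated manifolds over $S^1$}, Topology 9 (1970), 153--154.

\bibitem{zi} A. Zimmer, {\em Proper quasi-homogeneous domains in flag manifolds and geometric structures}, Ann. Inst. Fourier 68 (2018), 2635--2662.

\end{thebibliography}

\end{document}
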